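\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hA}{\widehat A}
\newcommand{\hp}{\widehat p}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\sr}{\mathsf r}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}

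\begin{document}

\begin{center}
{\bf\large Occupation Times of Interacting Random Walks\\[.2cm]
on General Networks and Oscillatory Hermite Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue.6cm
\centerline{\bf Abstract}
\vglue.3cm
We determine the equilibrium fluctuations of occupation times, and of all other local additive functionals, for exclusion processes with speed change on an infinite network with bounded jump rates. No gradient condition, homogeneity or scaling property is assumed. The only requirement on the geometry is that the return probabilities tend to zero uniformly. We construct an effective one-particle operator and show that all linear functionals behave like those of the associated Ornstein--Uhlenbeck field; for this the requirement is also necessary. A local function of degree $n$ either is diffusive or behaves like the $n$-th Hermite polynomial of that field, according as the $n$-th power of the return probability is integrable or not. It follows that on every infinite connected graph of bounded degree every local function obeys the central limit theorem. On the hierarchical group the limits include oscillatory fractional Brownian motion and non-Gaussian oscillatory Hermite processes of all orders.

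\section{Introduction}

This paper has two aims. The first is to prove a limit theorem for occupation times of interacting random walks which does not depend on the geometry of the state space. The second is to identify the limits on the hierarchical group. We begin with the background of these questions.

For independent particles, with or without branching, the fluctuations of occupation times are governed by the return probabilities of a single particle. Dawson, Gorostiza and Wakolbinger \cite{DGW} used this principle to treat stable motions and hierarchical random walks together. Bojdecki, Gorostiza and Talarczyk \cite{BGT} then found the time structure of the hierarchical limits. For a Poisson system of hierarchical walks of degree $\gamma\in(-1,0)$ they obtained, along a geometric sequence of times, {\it oscillatory fractional Brownian motion (ofBm)}. This is the centered Gaussian process with stationary increments and variance
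\begin{equation}\label{ofbm}
t^{2H}h_t=\sum_{i\in\mathbb Z}(ba^i)^{-2H}\big(e^{-ba^it}-1+ba^it\big),\qquad H=\frac{1-\gamma}2,
\end{equation}
where $a\in(0,1)$ and $b>0$ are determined by the walk. It is natural to ask whether the principle, and the oscillations, persist when the particles interact.

The standard test case is the exclusion process. For symmetric simple exclusion on $\mathbb Z^d$, the occupation time of a site has fluctuations of order $T^{3/4}$, $\sqrt{T\log T}$ and $\sqrt T$ for $d=1$, $d=2$ and $d\ge3$, respectively. The limit is fractional Brownian motion for $d=1$ and Brownian motion otherwise \cite{K,SX,S}; see \cite{QJS} for zero-range processes and \cite{BGS} for long jumps. When the jump rates depend on the configuration ({\it speed change}), duality is lost and the model is in general non-gradient. Its density fluctuations were obtained by Funaki \cite{F}, building on Varadhan's method \cite{V}. For additive functionals, the diffusive cases follow from \cite{KV,SX}, and the fractional case in $d=1$ is due to Gon\c calves and Jara \cite{GJ}. The two critical cases were settled recently by Gu, Yang and Zhao \cite{GYZ}, using quantitative homogenization \cite{GY}; see also \cite{GZ} for quadratic fields. These non-gradient results concern translation invariant rates on Euclidean lattices, and the additive functionals of local functions considered there all have Gaussian limits. Outside that setting, a local ergodic theorem for simple exclusion on a class of weighted graphs was proved by Chen \cite{Ch2}.

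We consider speed change exclusion on a general network, with rates that may vary arbitrarily from edge to edge within fixed bounds. In this generality there need be no scaling limit and no diffusion matrix. We replace the diffusion matrix by an operator $\hA$ on $\ell^2$ of the state space, defined by a variational formula, and compare the particle system with the Ornstein--Uhlenbeck field generated by $\hA$. Theorem \ref{t:lin} says that density fields and linear additive functionals of the two models have the same limits. Theorem \ref{t:main} covers all local functions. It reduces their study to that of Hermite polynomials of a stationary Gaussian process, which is the subject of the theorems of Dobrushin--Major, Taqqu and Breuer--Major \cite{DM,Ta,BM}.

On graphs of bounded degree, such as infinite percolation clusters, fractal graphs, trees and Cayley graphs, all the limits are Gaussian (Corollary \ref{c:graph}). On the hierarchical group the occupation time converges to ofBm when $\gamma<0$, despite the interaction. When $\gamma<-1/2$, nonlinear local functions have non-Gaussian oscillatory limits (Theorem \ref{t:hier}). Hermite processes have been obtained from independent particles by means of intersection local times \cite{BGT2,Tr}, but we do not know of an earlier non-Gaussian limit for a local function of a reversible exclusion process.

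Section 2 contains the model, the convergence theorems and the properties of the limits. Section 3 contains the proofs. They follow the martingale method \cite{KV}, applied to corrected test functions as in \cite{V,GYZ}. The main new step is the construction of the correctors (Lemma \ref{l:corr}), in which localization in space is replaced by a cutoff in the spectrum of $\hA$. Section 4 comments on what is left open.

\medskip\noindent
We use the following notation.

\noindent $\la\cdot,\cdot\ra$, $\|\cdot\|$: inner product and norm in the real Hilbert space at hand;

\noindent $\He_n$: monic Hermite polynomial of degree $n$;\quad $\beta$: standard Brownian motion;

\noindent $\Rightarrow_c$: convergence in law in $C([0,\tau])$ for every $\tau>0$;

\noindent $X_T\approx_c X'_T$: every sequence $T\to\infty$ has a subsequence along which $X_T$ and $X_T'$ converge in the sense of $\Rightarrow_c$ to the same limit;

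\noindent $\approx_f$: the same relation for finite dimensional distributions.

\noindent Constants $C$ may change from line to line, and subscripts indicate the dependencies that matter.

\section{Results}

\subsection{Description of the problem}

Let $S$ be a countably infinite set with a distinguished point $o$. Let $c(x,y)=c(y,x)\ge0$ be irreducible jump rates with $c(x,x)=0$ and $\sup_x\sum_yc(x,y)<\infty$. An edge is a pair $e=\{x,y\}$ with $c_e=c(x,y)>0$; a site may belong to infinitely many edges. On $\ell^2=\ell^2(S)$ put
$$A\psi(x)=\sum_yc(x,y)(\psi(x)-\psi(y)).$$
Let $p_t(x,y)$ be the kernel of $e^{-tA}$, and write $p_t=p_t(o,o)$. Our assumption on the network is
\begin{equation}\label{H}
\lim_{t\to\infty}\ \sup_{x\in S}p_t(x,x)=0 .
\end{equation}

Fix $\Lambda>1$ and an integer $R\ge1$. For each edge $e$, let $r_e:\{0,1\}^S\to[\Lambda^{-1},\Lambda]$ be a function of at most $R$ sites, none of them in $e$. The sites may lie anywhere in $S$. The {\it speed change exclusion process} $(\eta_t)$ has generator
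$$LF(\eta)=\sum_ec_e\,r_e(\eta)\big(F(\eta^e)-F(\eta)\big),$$
where $\eta^e$ is $\eta$ with the values at the ends of $e$ exchanged. The process exists, and local functions (functions of finitely many sites) form a core \cite[Theorem I.3.9]{L}. Fix $\rho\in(0,1)$. The Bernoulli product measure $\nu_\rho$ is reversible, and it is always the law of $\eta_0$. We write $E$ for expectation, $\cE(F,G)=-\la F,LG\ra$ for the Dirichlet form on $L^2(\nu_\rho)$, and $\cE(F)=\cE(F,F)$.

Let $\chi=\rho(1-\rho)$, $\xi_x=(\eta(x)-\rho)/\sqrt\chi$, and $\xi(\psi)=\sum_x\psi(x)\xi_x$ for $\psi\in\ell^2$. The products $\xi_B=\prod_{x\in B}\xi_x$ over finite sets $B$ form an orthonormal basis, and we put $\widehat F(B)=\la F,\xi_B\ra$. Let $\cP_m$ be the closed span of the $\xi_B$ with $|B|\le m$, and $\cP=\bigcup_m\cP_m$. The {\it effective operator} is the bounded symmetric operator $\hA$ on $\ell^2$ defined by
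\begin{equation}\label{eff}
\la\psi,\hA\psi\ra=\inf\big\{\cE(\xi(\psi)+F):\ F\in\cP,\ F\perp\cP_1\big\}.
\end{equation}
This is modelled on the variational formula for the diffusion matrix \cite{Sp,V}. We shall see that
\begin{equation}\label{comp}
\Lambda^{-1}A\le\hA\le\Lambda A,
\end{equation}
and that $\hA=A$ for simple exclusion ($r_e\equiv1$).

Let $Y$ be the stationary Ornstein--Uhlenbeck field, centered Gaussian with
$$EY_s(\varphi)Y_t(\psi)=\la\varphi,e^{-|t-s|\hA}\psi\ra .$$
The process $Y_t(\one_o)$ has unit variance and covariance function $\hp_t=\la\one_o,e^{-t\hA}\one_o\ra$.

Let $f\neq0$ be a local function with $Ef=0$, and let $\tilde f(u)=\int f\,d\nu_u$. The {\it degree} of $f$ is the least $n$ with $\tilde f^{(n)}(\rho)\ne0$, or $\infty$ if there is none. For finite $n$ put
$$\kappa_f=\chi^{n/2}\tilde f^{(n)}(\rho)/n! .$$
The problem is to describe $\int_0^{Tt}f(\eta_s)ds$ as $T\to\infty$. The occupation time of $o$ corresponds to $f=\eta(o)-\rho$, of degree $1$.

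\subsection{Convergence results}

We start with linear functionals.

\begin{theorem}\label{t:lin}
(a) Assume \eqref{H}. If $\|\varphi^i_T\|^2+T\la\varphi^i_T,A\varphi^i_T\ra$ is bounded for $i=1,\dots,N$, then
$$\big(\xi(\varphi_T^i)(\eta_{Tt})\big)_{i\le N,\,t\ge0}\approx_f\big(Y_{Tt}(\varphi^i_T)\big)_{i\le N,\,t\ge0}.$$
(b) Assume \eqref{H}. Let $u_T\in\ell^2\setminus\{0\}$ be arbitrary and $\sigma_T^2=\Var\int_0^TY_s(u_T)ds$. Then
$$\frac1{\sigma_T}\int_0^{Tt}\xi(u_T)(\eta_s)ds\ \approx_c\ \frac1{\sigma_T}\int_0^{Tt}Y_s(u_T)ds .$$
(c) If \eqref{H} fails, then the conclusion of (b) fails for some $(u_T)$.
\end{theorem}

The main result concerns arbitrary local functions.

\begin{theorem}\label{t:main}
Assume \eqref{H}, and let $f\ne0$ be a centered local function of degree $n$.

\noindent(a) If $n=\infty$ or $\int_0^\infty p_t^n\,dt<\infty$, then $T^{-1/2}\int_0^{Tt}f(\eta_s)ds\Rightarrow_c\sigma\beta$ for some $\sigma\in(0,\infty)$, and the variances converge.

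\noindent(b) If $n<\infty$ and $\int_0^\infty p_t^n\,dt=\infty$, let $\sigma_T^2=2\,n!\int_0^T(T-t)\hp_t^{\,n}dt$. Then
$$\Var\int_0^Tf(\eta_s)ds\sim\kappa_f^2\sigma_T^2,\qquad \sigma_T^2\asymp T\int_0^Tp_t^n\,dt,$$
and
\begin{equation}\label{main}
\frac1{\sigma_T}\int_0^{Tt}f(\eta_s)ds\ \approx_c\ \frac{\kappa_f}{\sigma_T}\int_0^{Tt}\He_n\big(Y_s(\one_o)\big)ds .
\end{equation}
(c) If in case (b) we have $T\hp_T^{\,n}=o\big(\int_0^T\hp_t^{\,n}dt\big)$, then both sides of \eqref{main} converge to $\kappa_f\beta$.
\end{theorem}

\begin{corollary}\label{c:graph}
Let $S$ be any infinite connected graph of bounded degree, with $c_e=1$ on its edges. Then \eqref{H} holds, and for every centered local function $f\neq0$,
$$\Big(\Var\int_0^Tf(\eta_s)ds\Big)^{-1/2}\int_0^Tf(\eta_s)ds$$
converges in law to a standard normal variable. If $f$ has degree at least $2$, the corresponding process converges to $\beta$.
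\end{corollary}

\begin{remark}
(a) The threshold in Theorem \ref{t:main} and the order of the variance depend only on the free walk. The interaction enters \eqref{main} only through $\hp$.

\noindent(b) For translation invariant nearest neighbour models on $\mathbb Z^d$, $\hA$ is a Fourier multiplier, so \eqref{comp} gives $\hp_t\asymp t^{-d/2}$. Part (a) is then the criterion $nd>2$ of \cite{SX,GYZ}. Part (c) gives the Brownian limits of \cite{GYZ} for $nd=2$, with variance of order $T\log T$. The constants are computed in \cite{GYZ}, and we do not rederive them.

\noindent(c) The results hold for each fixed network and family of rates. In a random medium they are therefore quenched statements.
\end{remark}

We turn to the hierarchical group $\Omega_M$, the direct sum of countably many copies of $\mathbb Z/M\mathbb Z$, with distance $|x-y|=\max\{i:x_i\ne y_i\}$ for $x\neq y$. Fix $a\in(0,1)$. The walk jumps at rate $(1-a)a^{j-1}$ to a uniformly chosen point at distance $j\ge1$. This is the $c$-random walk of \cite{BGT} with parameter $aM$. Define $b=(M-a)/(M-1)$, and the degree $\gamma>-1$ of the walk by $a^{1+\gamma}=1/M$. Then (see \cite[Section 3]{BGT})
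\begin{equation}\label{hk}
p_t=\frac{M-1}M\sum_{i\ge0}M^{-i}e^{-ba^it}\asymp t^{-(1+\gamma)},\qquad t\ge1 .
\end{equation}
We assume that the mean speed of long jumps has a limit $\bar r$:
\begin{equation}\label{rbar}
\lim_{j\to\infty}\ \sup_{|x-y|>j}|Er_{\{x,y\}}-\bar r|=0 .
\end{equation}
Put
$$q(t)=\frac{M-1}M\sum_{i\in\mathbb Z}M^{-i}e^{-\bar rba^i|t|}.$$
Since $q(t/a)=q(t)/M$, we have $q(t)\asymp|t|^{-(1+\gamma)}$. Suppose that $n(1+\gamma)<1$, and let $\mathcal Y$ be the generalized stationary centered Gaussian process with covariance $q$. The {\it oscillatory Hermite process} of order $n$ is
\begin{equation}\label{herm}
\cZ^{(n)}_t=\lim_{\varepsilon\to0}\int_0^t:\!(\mathcal Y*\iota_\varepsilon)(s)^n\!:ds\quad\text{in }L^2,
\end{equation}
where $\iota_\varepsilon$ is a smooth, even, compactly supported approximate identity and the colons denote the Wick power. Existence of the limit is shown in the proof of the next theorem.

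\begin{theorem}\label{t:hier}
Consider speed change exclusion on $\Omega_M$ satisfying \eqref{rbar}. Let $f\ne0$ be a centered local function of degree $n$.

\noindent(a) If $n(1+\gamma)<1$, then with $T_j=a^{-j}$ and $H=1-n(1+\gamma)/2$,
$$T_j^{-H}\int_0^{T_jt}f(\eta_s)ds\Rightarrow_c\kappa_f\cZ^{(n)}.$$
(b) If $n(1+\gamma)=1$, then with $\ell=(\log(1/a))^{-1}\int_1^{1/a}q(t)^ndt$,
$$(T\log T)^{-1/2}\int_0^{Tt}f(\eta_s)ds\Rightarrow_c\kappa_f\sqrt{2\,n!\,\ell}\ \beta .$$
(c) If $n(1+\gamma)>1$, then the conclusion of Theorem \ref{t:main}(a) holds.
\end{theorem}

\subsection{Properties of the limit processes}

\begin{proposition}\label{p:prop}
Let $n(1+\gamma)<1$ and $H=1-n(1+\gamma)/2$.

\noindent(a) $\cZ^{(n)}$ has stationary increments, and $(\cZ^{(n)}_{at})_{t\geq 0}$ has the law of $(a^H\cZ^{(n)}_t)_{t\geq 0}$.

\noindent(b) $E(\cZ_t^{(n)})^2=t^{2H}h^{(n)}_t$, where $h^{(n)}$ is positive and not constant, and $h^{(n)}_{at}=h^{(n)}_t$.

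\noindent(c) $\cZ^{(1)}$ is a multiple of the ofBm \eqref{ofbm} with $\bar rb$ in place of $b$. For $n\ge2$, $\cZ^{(n)}$ is not Gaussian.
\end{proposition}

\begin{remark}
Along $T=sa^{-j}$ the limit in Theorem \ref{t:hier}(a) is $\kappa_fs^{-H}\cZ^{(n)}_{st}$. By part (b) there is no limit along all $T\to\infty$. The transition at $\gamma=0$ known for independent walks is thus the first of a sequence of transitions, at $\gamma=-1+1/n$. The second one produces an oscillatory Rosenblatt process.
\end{remark}

\section{Proofs}

We first set up a Gaussian representation and prove three lemmas. Condition \eqref{H} is assumed throughout, except in the derivation of \eqref{comp} and the proof of Theorem \ref{t:lin}(c). Constants may depend on the model and on $n$. We often use that a bounded operator keeps its norm when it acts on Hilbert space valued functions. We also use hypercontractivity: $\|F\|_{L^p}\le C_{m,p}\|F\|$ for polynomials of degree at most $m$ in Bernoulli or Gaussian variables \cite[Chapter 10]{O}, \cite[Chapter 5]{J}. By Minkowski's inequality this extends to Hilbert space valued polynomials.

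\head{The Gaussian representation}
Let $(\zeta_x)_{x\in S}$ be independent standard normal variables. Let $\F_j$ be their $j$-th Wiener chaos, identified with the $j$-th symmetric tensor power of $\ell^2$; in particular $\F_1=\ell^2$. Let $\F_{\le m}=\bigoplus_{j\le m}\F_j$ and $\F=\bigcup_m\F_{\le m}$. The Wick product $\diamond$ is a bounded map $\F_i\otimes\F_j\to\F_{i+j}$. Put $D_x=\partial/\partial\zeta_x$ and $D(\psi)=\sum_x\psi(x)D_x$. For $X\in\F_j$ we have $\sum_x\|D_xX\|^2=j\|X\|^2$.

Orient each edge $e=\{x,y\}$ and put
$$\partial_e=D_x-D_y,\qquad \cD(X)=\sum_ec_e\|\partial_eX\|^2 .$$
Thus $\cD(\psi)=\la\psi,A\psi\ra$, and on $\F_j$, $\cD$ is the quadratic form of the sum of $j$ copies of $A$, one in each tensor factor. Let $\bA$ be the corresponding sum of copies of $\hA$. The generator of $Y$ is $-\bA$.

We embed $\cP$ isometrically in $\F$ by identifying $\xi_B$ with $\prod_{x\in B}\zeta_x$. Ordinary products of elements of $\cP$ always mean products as functions of $\eta$. Let $\pi$ be the orthogonal projection onto $\cP$, and $\pi_e$ the projection onto the span of the $\xi_B$ with $B\cap e=\emptyset$. Put $d_e=\pi_e\partial_e$ and $\sr_e=r_e\pi_e$. Then $d_e\pi=d_e$, and $\sr_e$ is symmetric with $\Lambda^{-1}\pi_e\le\sr_e\le\Lambda\pi_e$. For $F\in\cP$,
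\begin{equation}\label{swap}
F(\eta^e)-F(\eta)=(\xi_y-\xi_x)\,d_eF .
\end{equation}
Let $\cE_0$ be the Dirichlet form with $r_e\equiv1$. By \eqref{swap}, for $X,X'\in\F$,
\begin{equation}\label{forms}
\cE(\pi X,\pi X')=\sum_ec_e\la\sr_e\partial_eX,\partial_eX'\ra,\qquad
\cE_0(\pi X)=\sum_ec_e\|d_eX\|^2\le\cD(X).
\end{equation}
We have $\Lambda^{-1}\cE_0\le\cE\le\Lambda\cE_0$, and different degrees are orthogonal for $\cE_0$. This proves \eqref{comp} and the assertion following it. Consequently $\Lambda^{-1}\cD(X)\le\la X,\bA X\ra\le\Lambda\cD(X)$. It also follows from \eqref{forms} that $L$ maps $\cP_m$ boundedly into $\cP_{m+R}$.

For $G\in\cP$ and $X\in\F$ define
$$\|G\|_T^2=\la G,(T^{-1}-L)^{-1}G\ra,\qquad |X|_T^2=\la X,(T^{-1}+\bA)^{-1}X\ra,$$
$$I_T(G)(t)=T^{-1/2}\int_0^{Tt}G(\eta_s)ds,\qquad I'_T(X)(t)=T^{-1/2}\int_0^{Tt}X(Y_s)ds .$$
For $U$ in the domain of $L$, let $\cM(t)=T^{-1/2}(U(\eta_{Tt})-U(\eta_0))-I_T(LU)(t)$. This is a martingale with $E\cM(t)^2=2t\,\cE(U)$. Let $\check\cM$ be the same martingale for the process reversed on $[0,\tau T]$; it has the law of $\cM$. Then
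\begin{equation}\label{fb}
-2I_T(LU)(t)=\cM(t)+\check\cM(\tau)-\check\cM(\tau-t).
\end{equation}
Taking $U=(T^{-1}-L)^{-1}G$ and using Doob's inequality gives the Kipnis--Varadhan bound \cite{KV,KLO}. The same argument applies to $Y$, so
\begin{equation}\label{kv}
E\sup_{t\le\tau}I_T(G)(t)^2\le C_\tau\|G\|_T^2,\qquad E\sup_{t\le\tau}I'_T(X)(t)^2\le C_\tau|X|_T^2 .
\end{equation}

The first lemma removes the exclusion constraint. For estimates of this kind on $\mathbb Z^d$ see \cite{LQSY}. Network reduction has been applied to exclusion in \cite{CLR,Ch1}, and the conductances $c^B$ below are the rates of the jump-over process of \cite{HKS}.

\begin{lemma}\label{l:ext}
There is a linear map $J:\cP\to\F$, preserving degrees, such that $\pi JF=F$ and
$$\|JF\|\le C_m\|F\|,\qquad\cD(JF)\le C_m\cE_0(F),\qquad F\in\cP_m .$$
Its adjoint satisfies $J^*G=G$ for $G\in\cP$, and
\begin{equation}\label{dual}
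\|J^*X\|_T\le C_m|X|_T,\qquad X\in\F_{\le m}.
\end{equation}
\end{lemma}

\begin{proof}
On $\cP_1$ let $J$ be the identity. An element $X\in\F_j$ is determined by its symmetric kernel $z(x_1,\dots,x_j)=\la X,\zeta_{x_1}\diamond\dots\diamond\zeta_{x_j}\ra$, and
\begin{equation}\label{kernel}
\|X\|^2=\frac1{j!}\sum z^2,\qquad\cD(X)=\frac1{(j-1)!}\sum_{x_1,\dots,x_{j-1}}\cD\big(z(x_1,\dots,x_{j-1},\cdot)\big).
\end{equation}
Let $F$ be homogeneous of degree $j\ge2$. Release random walks from $x_1,\dots,x_j$ one after another, and stop each at the first site not occupied by an earlier one. The resulting $j$-element set $\mathcal B(x_1,\dots,x_j)$ contains all the $x_i$. Its law does not depend on their order, by the abelian property of Diaconis and Fulton \cite{DF}. Let $JF$ have kernel
$$z(x_1,\dots,x_j)=E\widehat F(\mathcal B(x_1,\dots,x_j)).$$
At distinct points $z=\widehat F(\{x_1,\dots,x_j\})$, so $\pi JF=F$. A given set arises from at most $j^j$ tuples, so $\|JF\|\le C_j\|F\|$.

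For $|B|=j-1$ let $u_B(y)=\widehat F(B\cup\{y\})$ for $y\notin B$, and extend $u_B$ harmonically to $B$. Then $z(x_1,\dots,x_{j-1},\cdot)$ is the average of $u_B$ over $B=\mathcal B(x_1,\dots,x_{j-1})$. By convexity and the same counting, $\cD(JF)\le C_j\sum_B\cD(u_B)$. Network reduction gives
$$\cD(u_B)=\sum_{\{y,y'\}\subset S\setminus B}c^B(y,y')(u_B(y)-u_B(y'))^2,\qquad c^B(y,y')=\sum_vc(y,v)h(v),$$
where $h(v)$ is the probability that the first site outside $B$ visited by the walk from $v$ is $y'$.

Let $B'=B\cup\{y,y'\}$. Suppressing the jumps out of $B'$ can only increase $h$. Hence $c^B(y,y')$ is at most the effective conductance between $y$ and $y'$ in the network induced on $B'$. The Dirichlet principle for the function $v\mapsto\widehat F(B'\setminus\{v\})$ on $B'$ yields
$$c^B(y,y')(u_B(y)-u_B(y'))^2\le\sum_{\{v,w\}\subset B'}c(v,w)\big(\widehat F(B'\setminus\{v\})-\widehat F(B'\setminus\{w\})\big)^2 .$$
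The sum of the right-hand side over all $B'$ of size $j+1$ is $\cE_0(F)$. Each $B'$ occurs $\binom{j+1}2$ times, so $\cD(JF)\le C_j\cE_0(F)$.

The identity $J^*G=G$ follows from $\pi J=1$. Finally, $\|G\|_T$ is the supremum of $\la G,F\ra$ over $F\in\cP$ with $\|F\|^2/T+\cE(F)\le1$. Truncating $F$ to degree $m$ increases neither $\|F\|$ nor $\cE_0(F)$, and \eqref{dual} follows.
\end{proof}

Let $Q_\mu=\one_{[0,\mu]}(\hA)$. We call the functions in its range {\it slow}, and denote by $\F_j^\mu$ the $j$-th symmetric power of this range. By \eqref{H},
\begin{equation}\label{green}
\varrho(T):=\sup_x\la\one_x,(T^{-1}+A)^{-1}\one_x\ra=o(T).
\end{equation}
Since $Q_\mu\le2\mu(\mu+\hA)^{-1}\le2\Lambda\mu(\mu+A)^{-1}$, we get
$$\delta(\mu):=\sup_x\|Q_\mu\one_x\|\to0\quad\text{as }\mu\to0 .$$
Define $D^\mu:\F\to\F\otimes\ell^2$ by $D^\mu X=\sum_xD_xX\otimes Q_\mu\one_x$. The operator $N_\mu=(D^\mu)^*D^\mu$ counts the slow tensor factors, so its spectrum consists of integers. Let $\Pi_\mu$ be the projection onto its kernel; on $\F_j$ it equals $(1-Q_\mu)^{\otimes j}$.

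\begin{lemma}\label{l:comm}
Let $O$ be one of the operators $\pi,\pi_e,\sr_e$. Then, uniformly in $e$,
$$\|D^\mu OX-OD^\mu X\|\le C_m\delta(\mu)\|X\|,\qquad X\in\F_{\le m}.$$
Moreover, $\|X-\pi X\|\le j\,\delta(\mu)\|X\|$ for $X\in\F_j^\mu$.
\end{lemma}

\begin{proof}
On the basis of Hermite monomials one checks that
$$\pi D_xX-D_x\pi X=\sum_{B\ni x}\la D_xX,\xi_B\ra\xi_B .$$
Therefore
$$\|\pi D^\mu X-D^\mu\pi X\|^2=\sum_B\Big\|\sum_{x\in B}\la D_xX,\xi_B\ra Q_\mu\one_x\Big\|^2\le m\,\delta(\mu)^2\sum_x\|D_xX\|^2,$$
which settles $O=\pi$. In the other cases $O=\pi O'$. Here $O'$ acts only on the variables in a set $V$ of at most $R+2$ sites, has norm at most $\Lambda$, and raises the degree by at most $R$. Its commutator with $D^\mu$ is $\sum_{x\in V}[D_x,O']\otimes Q_\mu\one_x$, whose norm on $\F_{\le m}$ is at most $C_m\delta(\mu)$.

For $X\in\F_j^\mu$ we have $D_x^2X=D(Q_\mu\one_x)D_xX$. Hence $\|X-\pi X\|^2\le\sum_x\|D_x^2X\|^2\le j^2\delta(\mu)^2\|X\|^2$.
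\end{proof}

The next lemma says that the infimum in \eqref{eff} is nearly attained, uniformly in $\psi$, by polynomials of bounded degree with no slow factor. Put $\theta=1-\Lambda^{-2}$.

\begin{lemma}\label{l:corr}
For each $k\ge1$ there are $\mu_k>0$ and a linear map $W:\ell^2\to\bigoplus_{j=2}^{kR+1}\F_j$ such that for all $\psi\in\ell^2$ and $X\in\F$,
\begin{gather}
D^{\mu_k}W\psi=0,\qquad\|W\psi\|^2+\cD(W\psi)\le C_k\cD(\psi),\label{w1}\\
\big|\cE(\pi(\psi+W\psi),\pi X)-\la\hA\psi,X\ra\big|\le C\theta^k\cD(\psi)^{1/2}\cE_0(\pi X)^{1/2},\label{w2}
\end{gather}
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
{\it Step 1: bounded degree.} Consider the Hilbert space of families $w=(w_e)$ in $L^2(\nu_\rho)$ with norm $(\sum_ec_e\|w_e\|^2)^{1/2}$. Write $dF=(d_eF)$ and $rw=(r_ew_e)$. Let $P$ be the projection onto the closure of $\{dF:F\in\cP,\ F\perp\cP_1\}$. The operator $P$ preserves degrees, and $r$ raises them by at most $R$.

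The infimum in \eqref{eff} is the minimum of $\la r(d\psi+w),d\psi+w\ra$ over the range of $P$. The minimizer solves $Pr(d\psi+w)=0$, so
$$w=-\Lambda^{-1}\sum_{i\ge0}\big(P(1-r/\Lambda)P\big)^iPr\,d\psi,\qquad\|1-r/\Lambda\|\le\theta .$$
The same equation gives
\begin{equation}\label{euler}
\la r(d\psi+w),dF\ra=\la\hA\psi,F\ra,\qquad F\in\cP .
\end{equation}
Let $w^k$ be the sum of the terms with $i<k$. It has degree at most $kR$, and $\|w-w^k\|\le C\theta^k\cD(\psi)^{1/2}$.

Let $\mathbb G$ be the completion of $\bigoplus_{j=2}^{kR+1}\F_j$ in the norm $\cD^{1/2}$. The operators $\partial_e$ extend to $\mathbb G$. By Lemma \ref{l:ext} the map $dF\mapsto JF$ extends by continuity. It sends $w^k$ to an element $V\in\mathbb G$, linear in $\psi$, with $\pi_e\partial_eV=w^k_e$ and $\cD(V)\le C_k\cD(\psi)$. For a family $g=(g_e)$ in $\F$ define the seminorm $[g]=(\sum_ec_e\la\sr_eg_e,g_e\ra)^{1/2}$. By Pythagoras' theorem,
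\begin{equation}\label{near}
[\partial(\psi+V)]^2\le\la\psi,\hA\psi\ra+C\theta^{2k}\cD(\psi).
\end{equation}

{\it Step 2: $\Pi_\mu$ almost decreases the seminorm.} Let $X\in\F_{\le kR}$. We can write $(1-\Pi_\mu)X=N_\mu X'$ with $\|X'\|\le\|X\|$. As $D^\mu\Pi_\mu=0$, Lemma \ref{l:comm} gives
$$|\la\sr_e\Pi_\mu X,(1-\Pi_\mu)X\ra|=|\la D^\mu\sr_e\Pi_\mu X,D^\mu X'\ra|\le C_k\delta(\mu)\|X\|^2 .$$
Since $\sr_e\ge0$, it follows that
\begin{equation}\label{cut}
[\Pi_\mu\partial(\psi+V)]^2\le[\partial(\psi+V)]^2+C_k\delta(\mu)\cD(\psi).
\end{equation}

{\it Step 3: $\Pi_\mu$ almost commutes with $\partial$, on average over $\mu$.} For $e=\{x,y\}$ we have $\Pi_\mu\partial_e-\partial_e\Pi_\mu=\Pi_\mu D(Q_\mu(\one_x-\one_y))$. By \eqref{comp}, for $X\in\F_j$ with $j\ge2$,
$$\Delta_\mu(X):=\sum_ec_e\|(\Pi_\mu\partial_e-\partial_e\Pi_\mu)X\|^2\le\Lambda j\,\big\la X,\big(Q_\mu\hA\otimes(1-Q_\mu)\otimes1\big)X\big\ra .$$
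Let $\lambda_i=2^{-i}\lambda_0$ for $i=1,\dots,N$. For all $s,s'\ge0$ we have $\sum_is\one\{s\le\lambda_i<s'\}\le2s'$. The spectral theorem in the first two factors then gives
\begin{equation}\label{pig}
\sum_{i=1}^N\Delta_{\lambda_i}(X)\le2\Lambda\la X,\bA X\ra\le2\Lambda^2\cD(X).
\end{equation}
This extends to $X\in\mathbb G$.

{\it Step 4: conclusion.} For $X$ orthogonal to constants, $\mu\|\Pi_\mu X\|^2\le\la\Pi_\mu X,\bA\Pi_\mu X\ra\le\Lambda\cD(X)$. So $\Pi_\mu$ maps $\mathbb G$ boundedly into $\F$. Put
$$W\psi=\frac1N\sum_{i=1}^N\Pi_{\lambda_i}V,\qquad\mu_k=\lambda_N .$$
The constants $\partial_e\psi$ are fixed by $\Pi_\mu$. Hence \eqref{near}--\eqref{pig} and the triangle inequality give
$$[\partial(\psi+W\psi)]\le\Big(\la\psi,\hA\psi\ra+\big(C\theta^{2k}+C_k\delta(\lambda_0)\big)\cD(\psi)\Big)^{1/2}+C_kN^{-1/2}\cD(\psi)^{1/2},$$
with $C_k$ independent of $\lambda_0$ and $N$. Choose $\lambda_0$ small and $N$ large, depending on $k$ but not on $\psi$. Then \eqref{w1} holds, and
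$$\cE(\pi(\psi+W\psi))\le\la\psi,\hA\psi\ra+C\theta^{2k}\cD(\psi).$$
By Pythagoras' theorem again, $\|d\pi W\psi-w\|\le C\theta^k\cD(\psi)^{1/2}$. Together with \eqref{euler} this proves \eqref{w2}.
\end{proof}

\head{Martingale approximation}
Fix $n\ge1$ and let $T\to\infty$ along a sequence. Call a family $(Z_T)$ {\it admissible} if $\cD(Z_T)+\|Z_T\|^2/T$ is bounded and one of the following holds: either $Z_T\in\F_1$, or $Z_T\in\F_n^{\lambda_T}$ with $\lambda_T\to0$ and
\begin{equation}\label{adm}
\sum_ec_e\|D^{K/T}\partial_eZ_T\|^2\to0\quad\text{for every }K .
\end{equation}
For $Z_T\in\F_1$ the sum in \eqref{adm} is zero.

\begin{proposition}\label{p:mart}
Let $(Z_T^1),\dots,(Z_T^N)$ be admissible, with $\la Z_T^i,\bA Z_T^l\ra\to v_{il}$. There are local functions $U_T^i$ such that
\begin{equation}\label{approx}
\|U^i_T-\pi Z^i_T\|^2=o(T),\qquad\|LU_T^i+J^*\bA Z_T^i\|_T\to0 .
\end{equation}
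Their martingales $\cM_T^i$ converge jointly in law in the Skorokhod space, and with their second moments, to a Brownian motion with covariance $2v_{il}t$. The limit is independent of the limit in law of any sequence of random vectors depending only on $\eta_0$.

The same assertions hold for the martingale parts of $T^{-1/2}Z^i_T(Y_{Tt})$, with $Y_0$ in place of $\eta_0$.
\end{proposition}

\begin{proof}
Fix $k$, take $W$ from Lemma \ref{l:corr}, and put $m=(k+1)R+n$. Until the end of Step 4, $o(1)$ refers to $T\to\infty$ with $k$ fixed.

{\it Step 1: the corrected function.} Let $Z=Z^i_T$ have degree $j$. Let $(\Theta_\alpha)$ be an orthonormal basis of $\F_{j-1}^{\lambda_T}$; for $j=1$ it consists of the constant $1$. Write $D_xZ=\sum_\alpha\psi_\alpha(x)\Theta_\alpha$. Then
$$\sum_\alpha\cD(\psi_\alpha)=\cD(Z),\qquad\bA Z=\sum_\alpha\hA\psi_\alpha\diamond\Theta_\alpha .$$
Put
$$\Psi_\alpha=\psi_\alpha+W\psi_\alpha,\qquad\cW Z=\sum_\alpha W\psi_\alpha\diamond\Theta_\alpha,\qquad U=\pi(Z+\cW Z).$$
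Then $U,LU\in\cP_m$. By \eqref{w1}, $\|\cW Z\|\le C_k$, which gives the first part of \eqref{approx}. By the Leibniz rule,
\begin{equation}\label{grad}
\partial_e(Z+\cW Z)=g_e+g'_e,\qquad g_e=\sum_\alpha\partial_e\Psi_\alpha\diamond\Theta_\alpha,\qquad g'_e=\sum_\alpha W\psi_\alpha\diamond\partial_e\Theta_\alpha .
\end{equation}
For $j=1$ we have $g'_e=0$. Otherwise $\cD(\Theta)\le\Lambda n\lambda_T\|\Theta\|^2$ on $\F_{j-1}^{\lambda_T}$. In both cases \eqref{w1} gives
\begin{equation}\label{gbound}
\sum_ec_e\|g_e\|^2\le C_k,\qquad\sum_ec_e\|g'_e\|^2=o(1).
\end{equation}

{\it Step 2: the equation.} Let $\Theta_\alpha^*$ be the adjoint of Wick multiplication by $\Theta_\alpha$. It commutes with $\partial_e$. The map $X\mapsto(\Theta_\alpha^*X)_\alpha$ is $((j-1)!)^{-1/2}(D^{\lambda_T})^{j-1}$ written in a basis. Applying Lemma \ref{l:comm} $j-1$ times, we obtain for $X\in\F_{\le m}$ and $O\in\{\pi_e,\sr_e\}$, uniformly in $e$,
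\begin{equation}\label{theta}
\sum_\alpha\|\Theta_\alpha^*X\|^2\le m^{n-1}\|X\|^2,\qquad\sum_\alpha\|[\Theta_\alpha^*,O]X\|^2\le o(1)\|X\|^2 .
\end{equation}
By \eqref{forms} and \eqref{grad}--\eqref{theta}, up to an error $o(1)\cD(X)^{1/2}$ in each of the first two steps,
$$\cE(U,\pi X)\simeq\sum_{e,\alpha}c_e\la\partial_e\Psi_\alpha,\Theta_\alpha^*\sr_e\partial_eX\ra
\simeq\sum_{e,\alpha}c_e\la\partial_e\Psi_\alpha,\sr_e\partial_e\Theta_\alpha^*X\ra=\sum_\alpha\cE(\pi\Psi_\alpha,\pi\Theta_\alpha^*X).$$
Using \eqref{theta} with $O=\pi_e$ we also have
$$\sum_\alpha\cE_0(\pi\Theta_\alpha^*X)\le2m^{n-1}\cE_0(\pi X)+o(1)\cD(X).$$
Moreover $\sum_\alpha\la\hA\psi_\alpha,\Theta_\alpha^*X\ra=\la\bA Z,X\ra$. So \eqref{w2} and the Schwarz inequality yield
\begin{equation}\label{key}
|\cE(U,\pi X)-\la\bA Z,X\ra|\le\varepsilon_k\,\cE_0(\pi X)^{1/2}+o(1)\cD(X)^{1/2},\qquad X\in\F_{\le m},
\end{equation}
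where $\varepsilon_k=C\theta^km^{(n-1)/2}$. Since $m$ is linear in $k$, $\varepsilon_k\to0$.

Taking $X=JF$ with $F\in\cP_m$, and using Lemma \ref{l:ext}, we get
\begin{equation}\label{e1}
\|LU+J^*\bA Z\|_T\le C\varepsilon_k+o(1).
\end{equation}
Next let $Z'=Z_T^l$ have degree at least $j$, let $U'$ be its corrected function, and take $X=Z'+\cW Z'$. All components of $\cW Z'$ have degree greater than $j$, so $\la\bA Z,X\ra=\la\bA Z,Z'\ra$. The case $Z'=Z$ of \eqref{key} shows that $\cE(U)\le C+o(1)$ with $C$ independent of $k$. The general case then gives
\begin{equation}\label{e2}
|\cE(U,U')-v_{il}|\le C\varepsilon_k+o(1).
\end{equation}

{\it Step 3: the brackets.} By \eqref{swap}, the predictable bracket of the martingales of $U$ and $U'$ is $T^{-1}\int_0^{Tt}G(\eta_s)ds$, where
$$G=\sum_{e=\{x,y\}}c_e\,r_e(\xi_x-\xi_y)^2\,d_eU\,d_eU',\qquad EG=2\cE(U,U').$$
The degree of $G$ is bounded in terms of $k$, and $\|G\|\le C_k$ by hypercontractivity. Fix $K$ and put $\mu=K/T$. We claim that $\|D^\mu G\|=o(1)$.

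Write $\xi_x^2=1+\varsigma\xi_x$. For $F,F'\in\cP$,
$$D_x(FF')=F\,D_xF'+F'D_xF+(\varsigma-2\xi_x)D_xF\,D_xF' .$$
For polynomials of degree bounded in terms of $k$, hypercontractivity therefore gives
\begin{equation}\label{leib}
\|D^\mu(FF')\|\le C_k\big(\|F\|\,\|D^\mu F'\|+\|F'\|\,\|D^\mu F\|+\delta(\mu)\|F\|\,\|F'\|\big).
\end{equation}
The function $r_e(\xi_x-\xi_y)^2$ is bounded and depends on at most $R+2$ sites, so its image under $D^\mu$ has norm at most $C\delta(\mu)$. By \eqref{leib} and the Schwarz inequality, it suffices to show that $\sum_ec_e\|D^\mu d_eU\|^2=o(1)$, and likewise for $U'$. Since $d_eU=\pi_e(g_e+g'_e)$, Lemma \ref{l:comm} and \eqref{gbound} allow us to replace $d_eU$ by $g_e$. For large $T$ we have $\mu\le\mu_k$, so $D^\mu\partial_e\Psi_\alpha=0$ by \eqref{w1}. Hence
\begin{align*}
\sum_ec_e\|D^\mu g_e\|^2&=\sum_ec_e\Big\|\sum_\alpha\partial_e\Psi_\alpha\diamond D^\mu\Theta_\alpha\Big\|^2\\
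&\le C_k\sum_ec_e\Big\|\sum_\alpha(\partial_e\psi_\alpha)D^\mu\Theta_\alpha\Big\|^2=C_k\sum_ec_e\|D^\mu\partial_eZ\|^2 .
\end{align*}
The inequality is $\cD(\psi+W\psi)\le C_k\cD(\psi)$ for the vector valued function $\psi=\sum_\alpha\psi_\alpha\otimes D^\mu\Theta_\alpha$. The claim now follows from \eqref{adm}.

On the part of the kernel of $N_\mu$ orthogonal to constants we have $\bA\ge K/T$. On the orthogonal complement of that kernel we have $N_\mu\ge1$. By \eqref{dual},
$$T^{-1}\|G-EG\|_T^2\le C_kT^{-1}|G-EG|_T^2\le C_k\big(K^{-1}\|G\|^2+\|D^\mu G\|^2\big).$$
Let $T\to\infty$ and then $K\to\infty$. By \eqref{kv}, the bracket equals $2t\,\cE(U,U')+o(1)$ in $L^2$, uniformly for bounded $t$.

{\it Step 4: the jumps.} By \eqref{green}, $\psi(x)^2\le\varrho(T)(\cD(\psi)+\|\psi\|^2/T)$ for $\psi\in\ell^2$. Applying this to the vector valued function $x\mapsto D_x(Z+\cW Z)$ gives $\sup_e\|d_eU\|^2=o(T)$. The expected sum of the fourth powers of the jumps of the martingale up to time $t$ is therefore at most
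$$C_k\,t\,T^{-1}\sum_ec_e\|d_eU\|^4=o(1).$$

Now let $k=k(T)\to\infty$ so slowly that all the $o(1)$ terms still vanish. For each $T$, replace $U$ by a sufficiently close local function in $\cP_m$; all quantities above are continuous on $\cP_m$. Then \eqref{approx} follows from Step 1 and \eqref{e1}. By \eqref{e2} the brackets converge to $2v_{il}t$ in $L^2$, and the largest jump tends to $0$ in $L^2$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives the convergence. It applies equally, with the same limit, after multiplying the law by uniformly bounded densities depending only on $\eta_0$. This gives the independence.

For $Y$ the martingales are continuous. Their brackets have the form in Step 3, with
$$G=2\sum_x\big(D(\hA^{1/2}\one_x)Z\big)\big(D(\hA^{1/2}\one_x)Z'\big),\qquad EG=2\la Z,\bA Z'\ra,$$
the product now being that of functions of $\zeta$. By \eqref{comp} and \eqref{adm}, $\sum_x\|D^{K/T}D(\hA^{1/2}\one_x)Z\|^2\to0$. The ordinary Leibniz rule and hypercontractivity give $\|G\|\le C$ and $\|D^{K/T}G\|\to0$, and the proof ends as before.
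\end{proof}

\head{Proof of Theorem \ref{t:lin}(a)}
Since $\|\varphi_T^i-Q_{K/T}\varphi^i_T\|^2\le C/K$, we may assume that the test functions lie in the range of $Q_{K/T}$ and have norm at most $1$. Let $\varphi$ be one of them, and put $\varphi_l=(T\hA)^l\varphi$ and $V_l(t)=\xi(\varphi_l)(\eta_{Tt})$. Then $\|\varphi_l\|\le K^l$, and $\sqrt T\varphi_l$ is admissible. Pass to a subsequence along which the inner products of all these functions converge.

Fix an integer $l_0$. By Proposition \ref{p:mart} and \eqref{kv}, for $l<l_0$,
$$V_l(t)=V_l(0)-\int_0^tV_{l+1}(s)ds+\cM_l(t)+o(1)$$
in $L^2$, uniformly for bounded $t$. Iterating, with $\mathcal I$ denoting integration from $0$, we get
\begin{equation}\label{taylor}
\Big\|V_0(t)-\sum_{l<l_0}(-\mathcal I)^l\big[V_l(0)+\cM_l\big](t)\Big\|\le\frac{(Kt)^{l_0}}{l_0!}+o(1).
\end{equation}
As $\|\varphi_l\|_\infty\le K^l\delta(K/T)\to0$, the initial values are jointly asymptotically normal by Lindeberg's theorem. The same expansion holds for $Y$. By Proposition \ref{p:mart}, the initial values and martingales have the same joint limit in the two models. Letting $l_0\to\infty$ proves the assertion. \qed

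\medskip
The argument also gives joint convergence with the martingale of any further admissible family. We use this in the next proposition, which contains Theorem \ref{t:lin}(b) and the main part of Theorem \ref{t:main}.

\begin{proposition}\label{p:comp}
Let either $n=1$ and $u_T\in\ell^2\setminus\{0\}$, or $n\ge2$, $u_T=\one_o$ and $\int_0^\infty p_t^n\,dt=\infty$. Put $s_T^2=\Var\,I'_T(u_T^{\diamond n})(1)$ and $g_T=u_T^{\diamond n}/s_T$. Then
$$I_T(J^*g_T)\approx_cI'_T(g_T),$$
and for each $t$ the squares of both sides are uniformly integrable as $T\to\infty$. If $u_T=\one_o$ and $T\hp_T^{\,n}=o(s_T^2)$, then both sides converge to $\beta$.
\end{proposition}

\begin{proof}
By the spectral theorem $s_T\asymp|u_T^{\diamond n}|_T$, so $|g_T|_T$ is bounded. Comparing the forms of $\bA$ and $\cD$, and using that $p$ and $\hp$ decrease, we get for each $j\ge1$
\begin{equation}\label{norm}
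|\one_o^{\diamond j}|_T^2=j!\int_0^\infty e^{-t/T}\hp_t^{\,j}dt\asymp\int_0^T\hp_t^{\,j}dt\asymp\int_0^Tp_t^j\,dt .
\end{equation}

{\it Step 1: splitting by frequency.} Let $g[\lambda]=(Q_\lambda u_T)^{\diamond n}/s_T$. These are the images of $g_T$ under increasing orthogonal projections that commute with $\bA$. For $n=1$ put $\lambda_T=\infty$. For $n\ge2$ put $\lambda_T=1/s_T$; then $\lambda_T\to0$ and $\lambda_T\ge C^{-1}T^{-1/2}$ by \eqref{norm}. In both cases $|g_T-g[\lambda_T]|_T\to0$, because for $n\ge2$ the square of this norm is at most $n!/(\lambda_Ts_T^2)$.

Pass to a subsequence along which $|g[K/T]|_T^2$ has a limit $\Phi(K)$ for every positive integer $K$. Choose $K_T\to\infty$ so slowly that $K_T=o(\sqrt T)$ and $|g[K_T/T]|_T^2\to\sup_K\Phi(K)$. Define
$$Z_T=\bA^{-1}\big(g[\lambda_T]-g[K_T/T]\big).$$
By orthogonality,
\begin{equation}\label{split}
\lim_{K\to\infty}\limsup_{T\to\infty}\big|g_T-g[K/T]-\bA Z_T\big|_T=0 .
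\end{equation}
By \eqref{kv} and \eqref{dual}, it suffices to prove the comparison and the uniform integrability with $g[K/T]+\bA Z_T$ in place of $g_T$, for fixed $K$.

{\it Step 2: the fast part.} On the spectral support of $Z_T$ we have $\bA\ge K_T/T$. Hence $\cD(Z_T)$ is bounded and $\|Z_T\|^2=o(T)$.

We check \eqref{adm} for $n\ge2$. Let $\omega(v)=\|Q_v\one_o\|^2$ and $v_0=K_T/T$. Comparing a sum of $n$ frequencies with their maximum and integrating by parts gives
$$s_T^2\asymp\int_0^\infty\omega(v)^n(T^{-1}+v)^{-2}dv .$$
In particular $\omega(K/T)^n\le CKs_T^2/T$ and $\int_{v_0}^\infty\omega(v)^nv^{-2}dv\le Cs_T^2$. By \eqref{comp}, when $K_T>K$ the sum in \eqref{adm} is at most
\begin{align*}
\frac C{s_T^2}\int\frac{v_1\one\{v_2\le K/T,\ \max_iv_i>v_0\}}{(v_1+\dots+v_n)^2}\prod_id\omega(v_i)
&\le\frac C{s_T^2}\,\omega(K/T)\int_{v_0}^\infty\frac{\omega(v)^{n-1}}{v^2}dv\\
&\le\frac C{s_T^2}\Big(\frac{Ks_T^2}T\Big)^{1/n}s_T^{2(n-1)/n}v_0^{-1/n},
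\end{align*}
by H\"older's inequality. The last expression equals $C(K/K_T)^{1/n}$ and tends to $0$.

So $(Z_T)$ is admissible. Pass to a subsequence along which $\la Z_T,\bA Z_T\ra$ converges, and take $U_T$ and $\cM_T$ from Proposition \ref{p:mart}. By \eqref{approx} and \eqref{kv}, $I_T(J^*\bA Z_T)+I_T(LU_T)\to0$ in $L^2$, uniformly on compact time intervals. Hence $I_T(J^*\bA Z_T)$ is tight in $C([0,\tau])$ by \eqref{fb}. Since $\|U_T\|^2=o(T)$,
\begin{equation}\label{fast}
I_T(J^*\bA Z_T)(t)=\cM_T(t)+o(1)\quad\text{in }L^2 .
\end{equation}

{\it Step 3: the slow part.} Write $\sqrt T\,g[K/T]=\alpha_T\varphi^{\diamond n}$ with $\varphi$ a unit vector in the range of $Q_{K/T}$; if $g[K/T]=0$ this step is not needed. The numbers $\alpha_T$ are bounded, since $T\|g[K/T]\|^2\le(1+nK)|g_T|_T^2$. By Lemmas \ref{l:ext} and \ref{l:comm},
$$J^*\varphi^{\diamond n}-\pi\varphi^{\diamond n}=J^*(1-\pi)\varphi^{\diamond n}\to0\quad\text{in }L^2 .$$
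Now $\pi\varphi^{\diamond n}$ is $n!$ times the $n$-th elementary symmetric function of the variables $\varphi(x)\xi_x$. As $\|\varphi\|_\infty\to0$, their second power sum tends to $1$ and the higher ones tend to $0$, in every $L^p$. Newton's identities give $\pi\varphi^{\diamond n}-\He_n(\xi(\varphi))\to0$ in $L^2$. With $V(s)=\xi(\varphi)(\eta_{Ts})$ we thus have, in $L^2$ and uniformly on compact time intervals,
\begin{equation}\label{slow}
I_T(J^*g[K/T])(t)=\alpha_T\int_0^t\He_n(V(s))ds+o(1).
\end{equation}
The process $V$ is bounded in every $L^p$, and $\|V(t)-V(s)\|^2\le2T|t-s|\,\cE(\xi(\varphi))\le CK|t-s|$. So the integral is tight in $C([0,\tau])$, and it is approximated in $L^2$ by Riemann sums uniformly in $T$.

{\it Step 4: conclusion.} The tightness statements and the formulas \eqref{fast} and \eqref{slow} hold also for $Y$, with $V(s)=Y_{Ts}(\varphi)$ and without $J^*$. By \eqref{taylor} and Proposition \ref{p:mart}, along a further subsequence the pairs $(V,\cM_T)$ in the two models have the same limiting finite dimensional distributions. This proves the comparison.

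The variables $\cM_T(t)$ converge in law together with their second moments, and the integral in \eqref{slow} is bounded in $L^4$. This gives uniform integrability.

Finally, if $u_T=\one_o$, then $\alpha_T^2=T\|Q_{K/T}\one_o\|^{2n}/s_T^2\le e^{nK}T\hp_T^{\,n}/s_T^2$. If this tends to $0$, only the fast part remains. Every limit is then a Brownian motion, and its variance at time $1$ is $1$ by the choice of $s_T$.
\end{proof}

\head{Proof of Theorem \ref{t:lin}(b),(c)}
Part (b) is Proposition \ref{p:comp} for $n=1$.

If \eqref{H} fails, there are $\epsilon>0$ and sites $x_T$ with $p_{T^2}(x_T,x_T)\ge\epsilon$. Let $u_T$ be $e^{-T^2A/2}\one_{x_T}$, normalized in $\ell^2$. Then $\cD(u_T)\le C/(\epsilon T^2)$ and $u_T(x_T)\ge\sqrt\epsilon$. Hence $\sigma_T\sim T$, and $T^{-1}\int_0^T\xi(u_T)(\eta_s)ds-\xi(u_T)(\eta_0)\to0$ in $L^2$. Every limit law of $\xi(u_T)$ has a nondegenerate two-point law as a convolution factor. By Cram\'er's decomposition theorem it is not normal. \qed

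\head{Proof of Theorem \ref{t:main}}
Put $\kappa_j=\sum_{|B|=j}\widehat f(B)$. Then $\tilde f(u)=\sum_j\kappa_j((u-\rho)/\sqrt\chi)^j$, so $\kappa_j=0$ for $j<n$, and $\kappa_n=\kappa_f$ if $n<\infty$.

Let $B=\{x_1,\dots,x_j\}$ and $F\in\cP$, and let $z$ be the kernel of the degree $j$ part of $JF$. Then
$$\la\xi_B-J^*\one_o^{\diamond j},F\ra=z(x_1,\dots,x_j)-z(o,\dots,o).$$
Move the points $x_i$ to $o$ along fixed paths. By \eqref{kernel} and Lemma \ref{l:ext}, the difference is at most $C_B\cE(F)^{1/2}$ in absolute value. Summing over the finitely many $B$ with $\widehat f(B)\neq0$, we get
\begin{equation}\label{red}
\sup_T\Big\|f-\sum_{j\ge n}\kappa_jJ^*\one_o^{\diamond j}\Big\|_T<\infty .
\end{equation}

In case (a), \eqref{red}, \eqref{dual} and \eqref{norm} show that $\sigma^2=2\sup_T\|f\|_T^2$ is finite, and it is positive because $f\ne0$. The process is ergodic, since a function with zero energy is invariant under finite permutations of the sites. The Kipnis--Varadhan theorem \cite{KV} states that for a stationary, ergodic, reversible process with $\sigma^2<\infty$ one has $I_T(f)\Rightarrow_c\sigma\beta$, with convergence of variances. This proves (a).

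In case (b), $\hp_t\to0$ because $\hA$ has trivial kernel. So \eqref{norm} gives $|\one_o^{\diamond j}|_T=o(|\one_o^{\diamond n}|_T)$ for $j>n$. By \eqref{red} and \eqref{dual},
$$\|f-\kappa_fJ^*\one_o^{\diamond n}\|_T=o(s_T).$$
Also $\one_o^{\diamond n}(Y_s)=\He_n(Y_s(\one_o))$ and $\sigma_T^2=Ts_T^2$. Parts (b) and (c) now follow from \eqref{kv}, \eqref{norm} and Proposition \ref{p:comp}. \qed

\head{Proof of Corollary \ref{c:graph}}
Summing the increments of $\psi^2$ along an infinite self-avoiding path from $x$ gives $\psi(x)^2\le2\cD(\psi)^{1/2}\|\psi\|$. Hence $\varrho(T)\le\sqrt T$. By monotonicity and \eqref{comp}, both $\sup_xp_T(x,x)$ and $\hp_T$ are $O(T^{-1/2})$. In particular \eqref{H} holds. In case (a) of Theorem \ref{t:main} there is nothing more to prove. Case (b) can occur only for $n\le2$. For $n=1$ the right-hand side of \eqref{main} is Gaussian. For $n=2$, $T\hp_T^{\,2}$ is bounded, so (c) applies. \qed

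\head{Proof of Theorem \ref{t:hier}}
Condition \eqref{H} and part (c) follow from \eqref{hk}. In the remaining cases $\gamma\le0$, and we must find the behaviour of $\hp$.

Let $\psi\in\ell^2$ be constant on balls of radius $j$, so that $\partial_e\psi=0$ for edges of length $|e|\le j$. For any $\psi'\in\ell^2$, \eqref{w2} with $X=\psi$ gives
$$\la\hA\psi',\psi\ra=\sum_{|e|>j}c_e(Er_e)\,\partial_e\psi\,\partial_e\psi'+\cE(\pi W\psi',\xi(\psi))+O(\theta^k)\cD(\psi)^{1/2}\cD(\psi')^{1/2}.$$
The middle term also involves only edges longer than $j$. Their total rate at each site is $a^j$, so by \eqref{w1},
$$\sum_{|e|>j}c_e\|\partial_eW\psi'\|^2\le2a^j\sum_x\|D_xW\psi'\|^2\le C_ka^j\cD(\psi').$$
Using \eqref{rbar}, and choosing first $k$ and then $j$ large, we obtain
\begin{equation}\label{avg}
|\la(\hA-\bar rA)\psi,\psi'\ra|\le\epsilon_j\cD(\psi)^{1/2}\cD(\psi')^{1/2},\qquad\epsilon_j\to0 .
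\end{equation}

Let $P_j$ denote averaging over balls of radius $j$. Then $A=\sum_{i\ge0}ba^i(P_i-P_{i+1})$. Take $\psi=(T^{-1}+\bar rA)^{-1}P_j\one_o$. For fixed $j$,
$$G_T:=\la\psi,(T^{-1}+\bar rA)\psi\ra=\int_0^\infty e^{-t/T}p_{\bar rt}\,dt+O(1)\to\infty .$$
In the identity
$$\one_o=(T^{-1}+\hA)\psi-(\hA-\bar rA)\psi+(1-P_j)\one_o,$$
the three terms on the right have norms $|\cdot|_T$ equal to $(1+O(\epsilon_j))G_T^{1/2}$, $O(\epsilon_j)G_T^{1/2}$ and $O(1)$, by \eqref{avg} and \eqref{comp}. Letting $T\to\infty$ and then $j\to\infty$ gives
\begin{equation}\label{lap}
\int_0^\infty e^{-t/T}\hp_t\,dt\sim\int_0^\infty e^{-t/T}p_{\bar rt}\,dt .
\end{equation}

Suppose that $\gamma<0$, and put $q_j(t)=T_j^{1+\gamma}\hp_{T_j|t|}$. By \eqref{hk}, $T_j^{1+\gamma}p_{\bar rT_jt}$ increases to $q(t)$. By \eqref{lap}, the Laplace transforms of $q_j$ converge to that of $q$. The functions $q_j$ are decreasing and $q$ is continuous on $(0,\infty)$, so $q_j\to q$ locally uniformly there. This implies $\hp_t\sim q(t)$ as $t\to\infty$. Moreover $q_j(t)\le C|t|^{-(1+\gamma)}$.

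(b) If $n\ge2$ then $\gamma<0$, and the last paragraph gives $\int_0^T\hp_t^{\,n}dt\sim\ell\log T$. If $n=1$ and $\gamma=0$, the same relation follows from \eqref{lap}, the relation $p_{\bar rt}\sim q(t)$ and Karamata's Tauberian theorem. Hence $\sigma_T^2\sim2\,n!\,\ell\,T\log T$, and $T\hp_T^{\,n}\le2\int_{T/2}^T\hp_t^{\,n}dt=o(\log T)$. Theorem \ref{t:main}(c) applies.

(a) Here $\sigma_{T}\asymp T^H$. By Theorem \ref{t:main}(b), it suffices to identify the limit of the finite dimensional distributions of
$$T_j^{-H}\int_0^{T_jt}\He_n(Y_s(\one_o))ds=\int_0^t:\!\mathcal Y_j(s)^n\!:ds,$$
where $\mathcal Y_j$ is a stationary Gaussian process with covariance $q_j$. By dominated convergence, $q_j\to q$ in $L^n_{\rm loc}(\mathbb R)$. Replacing $\mathcal Y_j$ by $\mathcal Y_j*\iota_\varepsilon$ changes the integral by a variable with second moment
$$n!\int_0^t\!\!\int_0^t\big(q_j^n-2(q_j*\iota_\varepsilon)^n+(q_j*\iota_\varepsilon*\iota_\varepsilon)^n\big)(s-s')\,ds\,ds' .$$
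This tends to $0$ as $j\to\infty$ and then $\varepsilon\to0$. The same computation for $q$, with two values of $\varepsilon$, shows that the limit \eqref{herm} exists. For fixed $\varepsilon$ the covariance of $\mathcal Y_j*\iota_\varepsilon$ converges locally uniformly to that of $\mathcal Y*\iota_\varepsilon$. By Riemann sums, the integrals of their Wick powers converge in law, jointly for finitely many $t$. This proves (a). \qed

\head{Proof of Proposition \ref{p:prop}}
Part (a) follows from the stationarity of $\mathcal Y$ and $q(at)=a^{-(1+\gamma)}q(t)$. The variance is $2\,n!\int_0^t(t-s)q(s)^nds$, and (a) gives the periodicity of $h^{(n)}$. If $h^{(n)}$ were constant, $q$ would be a multiple of $t^{-(1+\gamma)}$. That function is the Laplace transform of an absolutely continuous measure, whereas $q$ is the transform of an atomic one. This proves (b). For $n=1$, integrating term by term gives a multiple of \eqref{ofbm} with $\bar rb$ in place of $b$. For $n\ge2$, $\cZ_1^{(n)}$ is a nonzero element of the $n$-th Wiener chaos, so its tails are heavier than Gaussian \cite[Chapter 6]{J}. \qed

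\section{Comments}

\subsection{Identification of the effective operator}

Theorems \ref{t:lin} and \ref{t:main} separate two questions that are usually treated together. The Gaussian or Hermite nature of the fluctuations holds under \eqref{H} alone. The existence of a scaling limit is a question about the bottom of the spectrum of the single operator $\hA$. We have answered it for hierarchical walks under \eqref{rbar}. On percolation clusters and fractal graphs we obtain the central limit theorem and the order of the variance. We have not determined the exact asymptotics of $\hp$ there when the rates depend on the configuration.

\subsection{Other initial conditions and interactions}

For independent hierarchical walks, a deterministic initial configuration turns ofBm into oscillatory sub-fractional Brownian motion \cite{BGT}. We expect the same for exclusion, but our proof uses stationarity in \eqref{fb} and \eqref{kv}. It also uses the product structure of $\nu_\rho$, so dynamics that are reversible for Gibbs measures are not covered.

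\def\refname{\hbox{\normalsize\bf References}}
\end{document}
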